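\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\abs}[1]{{\lvert #1 \rvert}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\LIS}{\mathrm{LIS}}
\newcommand{\LDS}{\mathrm{LDS}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cP}{\mathcal{P}}

\title{Largest Rectilinear Convex Subsets in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of points in the plane is in \emph{rectilinear convex position}, or \emph{square}, if each of its points is the apex of an open axis-parallel quadrant that contains no point of the set. Given $n$ points with distinct $x$-coordinates and distinct $y$-coordinates, we want to find a largest square subset. Gonz\'alez-Aguilar et al.\ (2021) solved this problem in $O(n^3)$ time, and an $O(n^2\log n)$-time algorithm was reported in 2026.

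We give a deterministic algorithm running in $O(n\log^2 n)$ time. It builds on the method of Gawrychowski, Manea and Serafin for longest rollercoasters, in which monotone subsequences are glued together with the help of implicitly stored anti-Monge matrices. A square set consists of four monotone chains glued into a cycle, and the new difficulty is that opposite chains compete for the same points. We resolve it with uncrossing arguments. We also show that $\Omega(n\log n)$ comparisons are necessary, so the running time is optimal up to one logarithmic factor.
\end{abstract}

\section{Introduction}
In their paper of 1935, Erd\H{o}s and Szekeres~\cite{ES} proved that every sufficiently large planar set in general position contains many points in convex position. The same paper contains the following result on sequences.
\begin{theorem}[Erd\H{o}s and Szekeres, 1935]
Any $n$ distinct real numbers, listed in any order, have a monotone subsequence of length at least $\sqrt{n}$.
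\end{theorem}
Both results lead to classical optimisation problems. A longest increasing subsequence (LIS) can be found in $O(n\log n)$ time, and Fredman~\cite{Fredman} showed that this many comparisons are needed. A largest subset in convex position can be found in $O(n^3)$ time by the dynamic programming of Chv\'atal and Klincsek~\cite{CK}, and in $O(n^2\log^2 n)$ time on a real RAM by a recent algorithm of Chi~\cite{Chi}.

We study a problem that lies between these two. Let $P$ be a set of $n$ points, no two on a common horizontal or vertical line. A subset $S\subseteq P$ is \emph{square} if, for every $p\in S$, one of the four open axis-parallel quadrants with apex $p$ contains no point of $S$. If we read the points from left to right as a sequence of heights, this says that each element is a left-to-right or right-to-left maximum or minimum. Such sequences are known as square permutations, see~\cite{ALRVW}. For example, $(2,5,3,1,4)$ is not square, because the element $3$ has a smaller and a larger element on each side, but $(2,5,1,4)$ is square.

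The geometric meaning of this notion is as follows. The \emph{rectilinear convex hull} of $S$ is what remains of the plane after removing all open axis-parallel quadrants that contain no point of $S$. The points of $P$ on its boundary are exactly the points of $S$ that have an empty quadrant, and they form a square set. Hence a largest square subset of $P$ gives a rectilinear convex hull with as many points of $P$ on its boundary as possible.

Gonz\'alez-Aguilar et al.~\cite{GA} solved this problem in $O(n^3)$ time. They obtained the same bound for three variants, which concern empty hulls and weights of interior points. The preprint~\cite{NQ} gives near-quadratic algorithms for these variants and reports, from a companion paper, an $O(n^2\log n)$-time algorithm for a largest square subset. We know of no subquadratic algorithm.

\subparagraph{Our contributions.}
We find a largest square subset in $O(n\log^2 n)$ time. Our starting point is the algorithm of Gawrychowski, Manea and Serafin~\cite{GMS} for a longest $k$-rollercoaster, that is, a longest subsequence whose monotone runs all have length at least $k$. They observe that every run of an optimal solution is a longest monotone subsequence of its range. The lengths of these subsequences form an anti-Monge matrix, which can be stored implicitly by a result of Tiskin~\cite{Tiskin}, and the runs can then be glued together by matrix searching. We proceed in three steps.

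Firstly, we view a square set as four monotone chains, each lying in a rectangle attached to one corner of the bounding box. Gluing the chains means multiplying four anti-Monge matrices and inspecting the diagonal. This solves only a relaxation, because a point that belongs to two opposite chains is counted twice. For an increasing sequence the relaxation returns $2n$.

Secondly, we make one pair of opposite chains disjoint. We show that the two chains need to compete only for the points that they share in an optimal solution of the relaxation. We distribute these points with the divide-and-conquer dynamic programming of~\cite{GMS}. Repairing a doubly used optimal path by overlapping detours is in the spirit of Suurballe's algorithm for disjoint paths~\cite{Suurballe}.

Thirdly, we handle both pairs at once. Separating one pair can make the other pair collide. However, there are two natural ways to uncross an optimal square set, and we prove that they cannot both fail. This leaves six candidates, each computable by the first two steps.

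We complement the algorithm with an $\Omega(n\log n)$ lower bound on the number of comparisons. The remaining logarithmic gap is left open, and we do not treat the three variants from~\cite{GA,NQ}.

Section~\ref{sec:prel} introduces the notation, and Sections~\ref{sec:free}--\ref{sec:main} contain the three steps. Section~\ref{sec:recover} explains how the solutions are retrieved, and Section~\ref{sec:lb} proves the lower bound.

\section{Preliminaries}
\label{sec:prel}
We access the input only to sort it by both coordinates. Afterwards $P\subseteq\{1,\ldots,n\}^2$, and all computations use $O(\log n)$-bit integers. Compass directions are strict: $p$ is north-west of $q$ if it has a smaller $x$-coordinate and a larger $y$-coordinate. We write $p\prec q$ if $p$ is south-west of $q$. An \emph{increasing chain} is a set with no point north-west of another, and a \emph{decreasing chain} is a set with no point south-west of another. For $X\subseteq P$ and a condition $\varphi$ on the coordinates $(x,y)$, let $\LIS(X;\varphi)$ be the size of a largest increasing chain among the points of $X$ that satisfy $\varphi$. We define $\LDS(X;\varphi)$ likewise for decreasing chains.

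\begin{definition}
An \emph{instance} is a tuple $\cP=(P_U,P_V,P_E,P_F)$ of subsets of $P$. A \emph{frame} $Q$ of $\cP$ consists of parameters $a,b,c,d\in\{0,\ldots,n\}$ and four, possibly empty, chains:
\begin{itemize}
\item an increasing chain $U\subseteq P_U$ in the north-west rectangle $\{x\leq b,\ y>a\}$,
\item an increasing chain $V\subseteq P_V$ in the south-east rectangle $\{x>d,\ y\leq c\}$,
\item a decreasing chain $E\subseteq P_E$ in the north-east rectangle $\{x>b,\ y>c\}$,
\item a decreasing chain $F\subseteq P_F$ in the south-west rectangle $\{x\leq d,\ y\leq a\}$.
\end{itemize}
Its \emph{size} is $\abs{Q}=\abs{U}+\abs{V}+\abs{E}+\abs{F}$. The frame is \emph{$\inc$-disjoint} if $U\cap V=\emptyset$, \emph{$\dec$-disjoint} if $E\cap F=\emptyset$, and \emph{proper} if both hold.
\end{definition}
We write $a_Q$, $U_Q$, and so on, when several frames are involved.

\begin{observation}
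\label{obs:overlap}
The rectangles of two adjacent corners are disjoint. If $U\cap V\neq\emptyset$ then $d<b$ and $a<c$. If $E\cap F\neq\emptyset$ then $b<d$ and $c<a$. In particular, every frame is $\inc$-disjoint or $\dec$-disjoint.
\end{observation}

We use two symmetries. Swapping the coordinates exchanges the roles of $U$ and $V$. \emph{Mirroring}, that is, the map $x\mapsto n+1-x$, exchanges $(U,V)$ with $(E,F)$ and turns the parameters into $(c,n-b,a,n-d)$. Thus each statement about $U$ and $V$ has a mirrored version about $E$ and $F$.

\begin{proposition}
\label{prop:frames}
The union of the chains of a frame is square. Conversely, every square subset of $P$ is the union of the chains of a proper frame of $(P,P,P,P)$.
\end{proposition}
\begin{proof}
Let $p$ belong to the union; by symmetry, $p\in U$. Suppose that the union contains a point $q$ north-west of $p$ and a point $q'$ south-east of $p$. Then $q$ lies in the north-west rectangle and is not in $U$, so $q\in V$. Therefore $q'$ lies in the south-east rectangle, and $q'\in U\cup V$. This contradicts $p\in U$ and $q\in V$. Hence $p$ has an empty quadrant.

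Now let $S$ be square. We may assume that $\abs{S}\geq 2$. Let $l,t,r,o$ be its leftmost, topmost, rightmost and lowest points, and set $a=y(l)-1$, $b=x(t)-1$, $c=y(r)$, $d=x(o)$. The points with an empty north-west quadrant form an increasing chain from $l$ to $t$, and all of them except $t$ lie in the north-west rectangle. The same holds for the north-east, south-east and south-west corners, where the exceptions are $r$, $o$ and $l$, respectively. The exception of each corner also has an empty quadrant towards the next corner in this cyclic order, and no point is the exception of all four. So every point of $S$ can be assigned to a corner whose rectangle contains it and towards which its quadrant is empty. This gives a proper frame.
\end{proof}

Our task is therefore to find a largest proper frame of $(P,P,P,P)$. In the next sections we concentrate on sizes. The routine steps that turn the computed values into explicit frames are collected in Section~\ref{sec:recover}.

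\section{Computing a Largest Frame in $O(n\log^2 n)$-Time}
\label{sec:free}
We first recall the tools that we need, and then solve the relaxation in which opposite chains may share points.

\subparagraph{Monge matrices.}
A matrix $A$ is \emph{anti-Monge} if all the values $A[i,j]+A[i+1,j+1]-A[i,j+1]-A[i+1,j]$ are non-negative. The non-zero ones, with their positions, form the \emph{core} of $A$. We call an anti-Monge matrix \emph{compact} if it has $O(n)$ rows, columns and core elements, and we store it as its first row, first column and core. The product $A\otimes B$ is defined by $(A\otimes B)[i,j]=\max_h (A[i,h]+B[h,j])$.

\begin{lemma}[SMAWK, Aggarwal et al.~\cite{SMAWK}]
\label{lem:smawk}
The column maxima of a $p\times q$ anti-Monge matrix can be found with $O(p+q)$ operations and accesses to its entries.
\end{lemma}

\begin{lemma}[Gawrychowski, Gorbachev and Kociumaka~\cite{GGK}]
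\label{lem:product}
If $A$ and $B$ are anti-Monge matrices with cores of sizes $\delta$ and $\delta'$, then $A\otimes B$ is anti-Monge and its core has size at most $2(\delta+\delta')$. The product of compact matrices can be computed in $O(n\log n)$ time. After $O(n\log n)$-time preprocessing, any entry of a compact matrix is available in $O(\log n)$ time.
\end{lemma}
In~\cite{GGK} this is stated for the negated matrices and $(\min,+)$-products. We will multiply only a constant number of matrices, so all products remain compact.

\begin{observation}
\label{obs:ops}
The following operations preserve compactness and take $O(n\log n)$ time: transposing; reversing the order of both the rows and the columns; adding a constant to each row or column; adding two compact matrices; and passing from $A[i,j]$ to $A[f(i),g(j)]$, for non-decreasing functions $f,g$ on $O(n)$ indices.
\end{observation}
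For the last operation, note that each old core element contributes to at most one new core element.

The matrix $-20n\cdot\max\{0,i-j\}$ is compact, as its core lies on the diagonal. Let $f,g$ be non-decreasing integer functions with values in $O(n)$. By adding $-20n\cdot\max\{0,f(i)-g(j)\}$ to a compact matrix we \emph{impose} the constraint $f(i)\leq g(j)$, and the constraint $f(i)\geq g(j)$ is imposed symmetrically. Whenever we do this, the maximised expression has absolute value less than $10n$ without the penalties. So its maximum satisfies the constraints, provided that they can be satisfied.

\subparagraph{LIS in strips and corners.}
\begin{lemma}[Tiskin~\cite{Tiskin}]
\label{lem:tiskin}
For any $X\subseteq P$, the following compact matrices, with rows and columns indexed by $0,\ldots,n$ and entries in $[-n,n]$, can be computed in $O(n\log^2 n)$ time.
\begin{enumerate}
\item The \emph{strip matrix}, whose entry $[i,j]$ for $i\leq j$ is $\LIS(X;\,i<x\leq j)$, and its analogue for $y$.
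\item For each corner, the \emph{corner matrix}. It is indexed by the two parameters of the rectangle of this corner, both ordered so that the rectangle shrinks, or both so that it grows. Its entry is the size of a largest chain of $X$ in the rectangle, increasing for north-west and south-east, and decreasing for the other corners.
\end{enumerate}
\end{lemma}
\begin{proof}
We translate the statement from~\cite{Tiskin}, see also~\cite{GMS}. Let $w[1:m]$ be the heights of the points of $X$ from left to right, and pad $w$ with $m$ wildcards on each side. For $-m\leq i\leq m$ and $0\leq j\leq 2m$, let $L[i,j]$ be the length of a longest common subsequence of $w[i+1:j]$ and the sorted list of the heights if $i<j$, and let $L[i,j]=j-i$ otherwise. Tiskin shows that $L$ is anti-Monge, that its core is a permutation matrix, and that this representation can be computed in $O(m\log^2 m)$ time.

For $0\leq i\leq j\leq m$, the entry $L[i,j]$ is the length of LIS in $w[i+1:j]$. For $0\leq i,t\leq m$, the value $L[i,m+t]-t$ is the length of LIS in $w[i+1:m]$ when the $t$ largest heights of $X$ are forbidden. Passing from ranks to coordinates by Observation~\ref{obs:ops} gives the strip matrix and the south-east corner matrix. The others follow by symmetry.
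\end{proof}

\subparagraph{Closing the cycle.}
\begin{lemma}
\label{lem:free}
A largest frame of any instance can be found in $O(n\log^2 n)$ time.
\end{lemma}
\begin{proof}
Order the values of $a$ and $d$ increasingly, and those of $b$ and $c$ decreasingly. The north-west and south-east rectangles then shrink in both of their parameters, and the other two rectangles grow in both. Hence the corner matrices $M_U[a,b]$, $M_E[b,c]$, $M_V[c,d]$ and $M_F[d,a]$ of $P_U,P_E,P_V,P_F$ are all compact. Once the parameters are fixed, the four chains can be chosen independently. So the size of a largest frame is the largest diagonal entry of $M_U\otimes M_E\otimes M_V\otimes M_F$, which we obtain from Lemma~\ref{lem:product}.
\end{proof}

\section{Separating Two Opposite Chains in $O(n\log^2 n)$-Time}
\label{sec:neck}
The goal of this section is to find a largest $\inc$-disjoint frame of an instance with $P_U=P_V$. We begin with a way of recombining two frames.

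\subparagraph{Joins and meets.}
Fix a corner. We say that $p$ is \emph{beyond} $q$ if $p$ lies in the direction of this corner from $q$. A chain for this corner is thus a set with no point beyond another. If $q$ lies in a rectangle of this corner, then so does every point beyond $q$. For two such chains $X,X'$, define
\begin{align*}
\Out(X,X')&=(X\cap X')\cup\{p\in X\cup X' : p\text{ is beyond some point of }X\cup X'\},\\
\In(X,X')&=\{p\in X\cup X' : p\text{ is beyond no point of }X\cup X'\}.
\end{align*}

\begin{lemma}
\label{lem:uncross}
Both sets are chains, and their sizes sum to $\abs{X}+\abs{X'}$. Every point of $\Out(X,X')$ is equal to or beyond some point of $X$, and also equal to or beyond some point of $X'$.
\end{lemma}
\begin{proof}
Clearly $\In(X,X')$ is a chain. A point of $X\cap X'$ is beyond no point of the union, and no point of the union is beyond it. So it belongs to both sets, while every other point of the union belongs to exactly one. This gives the sum. Suppose that $p,p'\in\Out(X,X')$ and $p$ is beyond $p'$. Then $p'\notin X\cap X'$, so $p'$ is beyond some $q\in X\cup X'$. No two of $p,p',q$ can lie in one chain, a contradiction. The last claim holds because a point of one chain can only be beyond points of the other chain.
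\end{proof}

Let $Q,Q'$ be frames of the same instance. Their \emph{join} $Q\vee Q'$ has the parameters
\[
(\max\{a,a'\},\ \min\{b,b'\},\ \min\{c,c'\},\ \max\{d,d'\})
\]
and the chains $\Out(U,U')$, $\Out(V,V')$, $\In(E,E')$, $\In(F,F')$, each taken with respect to its own corner. Their \emph{meet} $Q\wedge Q'$ is defined by exchanging $\max$ with $\min$ and $\Out$ with $\In$. Wherever $\Out$ is used, the new rectangle is the intersection of the two old ones. Wherever $\In$ is used, it contains both. By Lemma~\ref{lem:uncross}, the join and the meet are frames, and
\begin{equation}
\label{eq:modular}
\abs{Q\vee Q'}+\abs{Q\wedge Q'}=\abs{Q}+\abs{Q'}.
\end{equation}

A frame $J$ \emph{$\inc$-surrounds} $Q$ if every point of $U_J$ is equal to or north-west of a point of $U_Q$, and every point of $V_J$ is equal to or south-east of a point of $V_Q$. A frame is \emph{$\inc$-ordered} if no point of $V$ is north-west of a point of $U$. The mirrored notions carry the prefix $\dec$. By Lemma~\ref{lem:uncross}, the join $\inc$-surrounds both of its arguments, and the meet $\dec$-surrounds both.

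\begin{lemma}
\label{lem:order}
\begin{enumerate}
\item If $Q$ is $\inc$-ordered and $\inc$-disjoint, then every frame that $\inc$-surrounds $Q$ is $\inc$-disjoint.
\item If $P_U=P_V$, then any frame can be made $\inc$-ordered without changing its size, its parameters, or the sets $E$, $F$ and $U\cap V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, let $J$ $\inc$-surround $Q$. A point of $U_J\cap V_J$ would give $u\in U_Q$ and $v\in V_Q$ with $v$ equal to or north-west of $u$, which is impossible.

For the second claim, consider all pairs with $v\in V$ north-west of $u\in U$, and simultaneously move each such $v$ to $U$ and each such $u$ to $V$. The moved points lie in their new rectangles, and no point of $U\cap V$ is moved. As $U\cup V$ contains no decreasing chain of size three, no point of $U\cup V$ is north-west of a point of the new $U$, or south-east of a point of the new $V$. So both are increasing chains, and the frame is $\inc$-ordered.
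\end{proof}

\subparagraph{Necks.}
For the rest of this section, let $P_U=P_V$.
\begin{definition}
A frame $Z$ has the \emph{neck} $C=\{z_1\prec\cdots\prec z_k\}$ if it is $\inc$-ordered, $U_Z\cap V_Z=C\neq\emptyset$, and $C$ is a largest increasing chain of $P_U$ in the closed box with corners $z_1$ and $z_k$.
\end{definition}

\begin{lemma}
\label{lem:makeneck}
Suppose that $U_Z$ and $V_Z$ intersect and are largest increasing chains of $P_U$ in their rectangles. Then $Z$ can be given a neck without changing its size, its parameters, $E_Z$ or $F_Z$.
\end{lemma}
\begin{proof}
The box spanned by the first and the last common point lies in both rectangles. So the parts of $U_Z$ and $V_Z$ in this box are both largest chains in it. Replace the latter part by the former, and apply Lemma~\ref{lem:order}(2).
\end{proof}

Fix a frame $Z$ with the neck $C$. We call the points $z_i=(x_i,y_i)$ \emph{contacts}. Let $S^+$ consist of the points of $P_U\setminus C$ that are equal to or north-west of a point of $U_Z$. Let $S^-$ consist of those that are equal to or south-east of a point of $V_Z$. The definition of a neck gives the following properties.
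\begin{enumerate}
\item[(N1)] The sets $S^+$, $S^-$ and $C$ are pairwise disjoint.
\item[(N2)] No point of $S^+\cup C$ is south-east of a contact, and no point of $S^-\cup C$ is north-west of a contact.
\item[(N3)] For $i\leq j$, an increasing chain of $P_U$ in the closed box with corners $z_i$ and $z_j$ has at most $j-i+1$ points.
\end{enumerate}
Indeed, (N1) holds because $Z$ is $\inc$-ordered, and (N2) because the contacts lie on both chains $U_Z$ and $V_Z$. A chain violating (N3) could replace $z_i,\ldots,z_j$ in $C$.

For $\sigma\in\{+,-\}$, we define the instance $\cP^\sigma_Z=(P_U^\sigma,P_V^\sigma,P_E,P_F)$ by
\[
(P_U^+,P_V^+)=(S^+,\,S^-\cup C),\qquad (P_U^-,P_V^-)=(S^+\cup C,\,S^-).
\]
All frames of these two instances are $\inc$-disjoint. Here and below, the sign $+$ means that $U$ gives up contacts, and the sign $-$ means that $V$ does.

\begin{proposition}
\label{prop:neck}
In $O(n\log^2 n)$ time we can find a proper frame $N(Z)$ with the following property. Every $\inc$-disjoint frame $J$ that $\inc$-surrounds $Z$ is a frame of $\cP_Z^+$, or is a frame of $\cP_Z^-$, or satisfies $\abs{J}\leq\abs{N(Z)}$.
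\end{proposition}

The proof takes most of the remainder of this section. Any such $J$ has $U_J\subseteq S^+\cup C$ and $V_J\subseteq S^-\cup C$. If one of these chains contains no contact, then $J$ is a frame of $\cP_Z^+$ or $\cP_Z^-$. Otherwise, list the contacts in $U_J\cup V_J$ from left to right, and cut the list into maximal \emph{blocks} of contacts that belong to the same chain. There are at least two blocks.

We need matrices that describe the two ends of such a frame. For $1\leq i,j\leq k$ and $\sigma\in\{+,-\}$, let
\begin{align*}
A^\sigma[i,j]=\max_{a<y_i,\ d<x_j}\bigl(&\LIS(P_U^\sigma;\,a<y<y_i)+\LDS(P_F;\,x\leq d,\,y\leq a)\\[-1ex]
&+\LIS(P_V^\sigma;\,d<x<x_j)\bigr),\\
B^\sigma[i,j]=\max_{b\geq x_i,\ c\geq y_j}\bigl(&\LIS(P_U^\sigma;\,x_i<x\leq b)+\LDS(P_E;\,x>b,\,y>c)\\[-1ex]
&+\LIS(P_V^\sigma;\,y_j<y\leq c)\bigr).
\end{align*}
Each of them is the product of a strip matrix, a corner matrix and another strip matrix, with all indices ordered increasingly and the constraints imposed on the strip matrices. So they are compact and can be computed in $O(n\log^2 n)$ time.

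By (N2), the two increasing chains counted in $A^\sigma[i,j]$ lie south-west of $z_i$ and $z_j$, respectively, and those counted in $B^\sigma[i,j]$ lie north-east of these points. Thus, for a frame with $z_i\in U$ and $z_j\in V$, the entry $A^\sigma[i,j]$ is the best total size of $F$, the part of $U$ before $z_i$, and the part of $V$ before $z_j$, when these parts are taken from $P_U^\sigma$ and $P_V^\sigma$. The entry $B^\sigma[i,j]$ plays the same role for $E$ and the parts after $z_i$ and $z_j$.

\subparagraph{Exactly two blocks.}
With the maximum of an empty set equal to $-\infty$, let
\[
\tau_2=2+\max\Bigl\{\max_{j<i}\bigl(A^+[i,j]+B^-[i,j]\bigr),\ \max_{i<j}\bigl(A^-[i,j]+B^+[i,j]\bigr)\Bigr\}.
\]
After imposing the constraint $j<i$ or $i<j$ on the respective sum, we obtain $\tau_2$ from Lemma~\ref{lem:smawk} in $O(n\log n)$ time.

\begin{lemma}
\label{lem:two}
If $J$ has exactly two blocks then $\abs{J}\leq\tau_2$. If $\tau_2$ is finite then there is a proper frame of size $\tau_2$.
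\end{lemma}
\begin{proof}
Suppose that the first block belongs to $V_J$. Let $z_j$ be its last contact and $z_i$ the first contact of the second block. Then $j<i$, the chain $U_J$ has no contact before $z_i$, and $V_J$ has none after $z_j$. Hence $\abs{J}\leq 2+A^+[i,j]+B^-[i,j]$.

Conversely, for $j<i$, take the parameters and chains attaining $A^+[i,j]$ and $B^-[i,j]$, and connect them through $z_i$ and $z_j$. This is a frame. The contacts in $U$ have indices at least $i$, and those in $V$ at most $j$, so it is $\inc$-disjoint by (N1). Since $d<x_j<x_i\leq b$, it is $\dec$-disjoint by Observation~\ref{obs:overlap}.

The case $i<j$ is symmetric, with $a<y_i<y_j\leq c$.
\end{proof}

\subparagraph{At least three blocks.}
Now a chain may leave the neck and return to it later. For $1\leq p<q\leq k$, the number of points lost by a best detour from $z_p$ to $z_q$ is
\begin{align*}
\ell^+[p,q]&=(q-p-1)-\LIS(S^+;\,x>x_p,\,y<y_q)\quad\text{for }U,\\
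\ell^-[p,q]&=(q-p-1)-\LIS(S^-;\,y>y_p,\,x<x_q)\quad\text{for }V.
\end{align*}
By (N2), the conditions select exactly the points $z$ of $S^+$ or $S^-$ with $z_p\prec z\prec z_q$. For $1<i\leq j<k$, let
\[
\cost^\sigma[i,j]=\min\{\ell^\sigma[p,q] : p<i,\ q>j\}.
\]
The next lemma shows that any chain can give up $z_i,\ldots,z_j$ at this cost, even if it already makes other detours nearby.

\begin{lemma}
\label{lem:patch}
Let $U\subseteq S^+\cup C$ be an increasing chain in a north-west rectangle, and let $1<i\leq j<k$. There is an increasing chain $U'\subseteq S^+\cup C$ in the same rectangle such that $U'\cap C\subseteq U\setminus\{z_i,\ldots,z_j\}$ and $\abs{U'}\geq\abs{U}-\cost^+[i,j]$. The same holds for $S^-$, south-east rectangles and $\cost^-$.
\end{lemma}
\begin{proof}
Let $p,q$ attain $\cost^+[i,j]$. Let $D$ consist of $z_1,\ldots,z_p$, a best detour from $z_p$ to $z_q$ in $S^+$, and $z_q,\ldots,z_k$. Then $\abs{D}=k-\cost^+[i,j]$. Let $O=\{u\in U: u\prec z_1\text{ or }z_k\prec u\}$, and set $U'=\Out(U,D)\cup O$, with respect to the north-west corner. Since $O\cup U$ and $O\cup D$ are increasing chains, Lemma~\ref{lem:uncross} shows that $U'$ is an increasing chain in the required rectangle. By (N2), a contact is beyond no point of $U\cup D$. So a contact in $U'$ belongs to $U\cap D$, as required.

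The set $O$ is contained in $\In(U,D)$ and disjoint from $\Out(U,D)$. Let $W=\In(U,D)\setminus O$. A point of $W$ is not north-west of $z_1$ or $z_k$, as these belong to $D$, and it is not south-east of them by (N2). Hence $W$ lies in the closed box with corners $z_1$ and $z_k$, and $\abs{W}\leq k$ by (N3). Therefore $\abs{U'}=\abs{U}+\abs{D}-\abs{W}\geq\abs{U}-\cost^+[i,j]$.
\end{proof}

A \emph{plan} consists of indices $1<s\leq e<k$, signs $\alpha$ and $\beta$, and a partition of $\{s,\ldots,e\}$ into intervals $[i_t,j_t]$, each with a sign $\sigma_t$. Its \emph{value} is
\[
A^\alpha[s,s]+B^\beta[e,e]+2(e-s+1)-\sum_t\cost^{\sigma_t}[i_t,j_t].
\]
Let $\tau_3$ be the largest value of a plan, or $-\infty$ if there is no plan.

\begin{lemma}
\label{lem:three}
If $J$ has at least three blocks then $\abs{J}\leq\tau_3$. If $\tau_3$ is finite then there is a proper frame of size at least $\tau_3$.
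\end{lemma}
\begin{proof}
Let $J$ have $r\geq 3$ blocks, and let $s_t$ and $e_t$ be the indices of the first and the last contact of block $t$. Set $s=s_2$ and $e=e_{r-1}$, so that $1<s\leq e<k$. We modify $J$ in two ways. For every $t$, in the chain owning block $t$, we replace the part from $z_{s_t}$ to $z_{e_t}$ by all contacts in this range. By (N3) the size does not decrease. For $1<t<r$, the other chain goes from $z_{e_{t-1}}$ to $z_{s_{t+1}}$ with no contact in between, and we replace this detour by all contacts in its range. This increases the size by at least $\ell^{\sigma_t}[e_{t-1},s_{t+1}]$, where $\sigma_t$ is $+$ if that chain is $U_J$ and $-$ otherwise.

Now both chains contain $z_s,\ldots,z_e$. The chain owning block $2$ still has no contact before $z_s$, and the chain owning block $r-1$ has none after $z_e$. So, for suitable $\alpha$ and $\beta$,
\[
\abs{J}+\sum_{1<t<r}\ell^{\sigma_t}[e_{t-1},s_{t+1}]\leq A^\alpha[s,s]+B^\beta[e,e]+2(e-s+1).
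\]
For $1<t<r$, let $i_t=s_t$ and $j_t=\min\{s_{t+1}-1,e\}$. These intervals partition $\{s,\ldots,e\}$. As $e_{t-1}<i_t$ and $s_{t+1}>j_t$, we have $\cost^{\sigma_t}[i_t,j_t]\leq\ell^{\sigma_t}[e_{t-1},s_{t+1}]$. We have found a plan of value at least $\abs{J}$.

Conversely, consider a plan. Label the contacts before $z_s$ with $\alpha$, those after $z_e$ with $\beta$, and the others with the sign of their interval. Take the parameters and chains attaining $A^\alpha[s,s]$ and $B^\beta[e,e]$, and connect them by adding $z_s,\ldots,z_e$ to both $U$ and $V$. Then apply Lemma~\ref{lem:patch} for each interval in turn, to $U$ if its sign is $+$ and to $V$ otherwise. The size of the resulting frame is at least the value of the plan. All contacts in $U$ are labelled $-$ and all contacts in $V$ are labelled $+$, so the frame is $\inc$-disjoint. It is $\dec$-disjoint because $d<x_s\leq x_e\leq b$.
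\end{proof}

\begin{lemma}
\label{lem:dp}
We can compute $\tau_3$ in $O(n\log^2 n)$ time.
\end{lemma}
\begin{proof}
Extend $\ell^\sigma$ to all $1\leq p,q\leq k$ by the same formula. Order $p$ and $i$ increasingly, and $q$ and $j$ decreasingly. Then $-\ell^\sigma$ arises from a corner matrix by the operations of Observation~\ref{obs:ops}, so it is compact. Multiply it on the left by the zero matrix with the constraint $p<i$ imposed, and on the right by the zero matrix with $q>j$ imposed. The result is a compact matrix equal to $-\cost^\sigma[i,j]$ for all $1<i\leq j<k$.

Let $g[j]$ be the best value of a plan with $e=j$, not counting the term $B^\beta[e,e]$, and let $g[1]=-\infty$. By considering the last interval of a plan we obtain, for $1<j<k$,
\begin{align*}
g[j]&=\max_{\sigma}\ \max_{1<i\leq j}\bigl(h[i]+2(j-i+1)-\cost^\sigma[i,j]\bigr),\\
h[i]&=\max\{g[i-1],\,A^+[i,i],\,A^-[i,i]\}.
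\end{align*}
Moreover, $\tau_3=\max_{j,\beta}(g[j]+B^\beta[j,j])$.

We evaluate this recurrence as in~\cite{GMS}. A recursive call receives a range $[u,v]$, initially $[2,k-1]$. At that moment $g[u-1]$ is known, and all terms with $i<u$ have been taken into account in $g[u],\ldots,g[v]$. If $u=v$, we add the two terms with $i=j=u$. Otherwise, let $m=\lfloor(u+v)/2\rfloor$. We first recurse on $[u,m]$, after which $h[u],\ldots,h[m]$ are known. For each $\sigma$, the terms with $u\leq i\leq m<j\leq v$ form an anti-Monge matrix, with the columns ordered decreasingly. We use its column maxima to update $g[m+1],\ldots,g[v]$, and then recurse on $[m+1,v]$. By Lemmas~\ref{lem:smawk} and~\ref{lem:product}, the work outside the recursive calls is $O((v-u+1)\log n)$. This sums to $O(n\log^2 n)$.
\end{proof}

\subparagraph{Conclusion.}
Let $N(Z)$ be the larger of the proper frames from Lemmas~\ref{lem:two} and~\ref{lem:three}, or a frame with four empty chains if $k=1$. This proves Proposition~\ref{prop:neck}.

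\begin{corollary}
\label{cor:onepair}
If $P_U=P_V$, then a largest $\inc$-disjoint frame can be found in $O(n\log^2 n)$ time. If $P_E=P_F$, then the same holds for a largest $\dec$-disjoint frame.
\end{corollary}
\begin{proof}
By mirroring, it is enough to prove the first claim. Find a largest frame $Z$ by Lemma~\ref{lem:free}. If it is $\inc$-disjoint, we are done. Otherwise, give it a neck by Lemma~\ref{lem:makeneck}, and return the best of $N(Z)$, a largest frame of $\cP_Z^+$ and a largest frame of $\cP_Z^-$. All three are $\inc$-disjoint.

Let $Q$ be a largest $\inc$-disjoint frame. By Lemma~\ref{lem:order} we may assume that it is $\inc$-ordered, and then $J=Q\vee Z$ is $\inc$-disjoint. As $\abs{Q\wedge Z}\leq\abs{Z}$, equality~\eqref{eq:modular} gives $\abs{J}\geq\abs{Q}$. Since $J$ $\inc$-surrounds $Z$, Proposition~\ref{prop:neck} shows that one of our three frames has size at least $\abs{J}$.
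\end{proof}

\section{Computing a Largest Square Subset in $O(n\log^2 n)$-Time}
\label{sec:main}
We return to the instance $(P,P,P,P)$. The proof of Corollary~\ref{cor:onepair} does not extend directly to proper frames, because taking a join may create a common point of $E$ and $F$. Similarly, taking a meet may create a common point of $U$ and $V$. The following lemma shows that we can always avoid one of the two problems.

\begin{lemma}
\label{lem:either}
Let $Z$ be a $\dec$-disjoint frame and $Y$ an $\inc$-disjoint frame such that
\begin{equation}
\label{eq:params}
a_Z\leq a_Y,\qquad b_Y\leq b_Z,\qquad c_Y\leq c_Z,\qquad d_Z\leq d_Y.
\end{equation}
For every proper frame $Q$, the join $Q\vee Z$ is $\dec$-disjoint or the meet $Q\wedge Y$ is $\inc$-disjoint.
\end{lemma}
\begin{proof}
Suppose that both claims fail. As $Q$ and $Z$ are $\dec$-disjoint, a point shared by the decreasing chains of $Q\vee Z$ lies in $E_Z\cap F_Q$ or in $E_Q\cap F_Z$. Comparing the rectangles, we get
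\[
\text{(i)}\ \ b_Z<d_Q\text{ and }c_Z<a_Q,\qquad\text{or}\qquad\text{(ii)}\ \ b_Q<d_Z\text{ and }c_Q<a_Z.
\]
Likewise, a point shared by the increasing chains of $Q\wedge Y$ lies in $U_Y\cap V_Q$ or in $U_Q\cap V_Y$, so
\[
\text{(iii)}\ \ d_Q<b_Y\text{ and }a_Y<c_Q,\qquad\text{or}\qquad\text{(iv)}\ \ d_Y<b_Q\text{ and }a_Q<c_Y.
\]
Now (i) and (iii) give $b_Z<b_Y$, while (i) and (iv) give $c_Z<c_Y$. Further, (ii) and (iii) give $a_Y<a_Z$, while (ii) and (iv) give $d_Y<d_Z$. Each of these contradicts~\eqref{eq:params}.
\end{proof}

Algorithm~\ref{alg:main} constructs two such frames. By a \emph{$\dec$-neck} we mean the mirrored version of a neck. For a frame $Y$ with a $\dec$-neck, $N(Y)$ and $\cP_Y^\pm$ come from the mirrored version of Proposition~\ref{prop:neck}.

\begin{algorithm}[h]
\caption{Computing a largest proper frame}
\label{alg:main}
\begin{algorithmic}[1]
\State $Z\gets$ a largest frame \Comment Lemma~\ref{lem:free}
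\If{$Z$ is proper} \Return $Z$ \EndIf
\State Mirror $P$ and $Z$, if necessary, so that $Z$ is $\dec$-disjoint. \Comment Observation~\ref{obs:overlap}
\State Give $Z$ a neck. \Comment Lemma~\ref{lem:makeneck}
\State $Y_0\gets$ a largest $\inc$-disjoint frame, made $\inc$-ordered \Comment Corollary~\ref{cor:onepair}, Lemma~\ref{lem:order}
\State $Y\gets Y_0\vee Z$
\If{$Y$ is proper} \Return $Y$ \EndIf
\State Give $Y$ a $\dec$-neck. \Comment Lemma~\ref{lem:makeneck}, mirrored
\For{$\sigma\in\{+,-\}$}
\State $Z^\sigma\gets$ a largest $\dec$-disjoint frame of $\cP_Z^\sigma$ \Comment Corollary~\ref{cor:onepair}
\State $Y^\sigma\gets$ a largest $\inc$-disjoint frame of $\cP_Y^\sigma$ \Comment Corollary~\ref{cor:onepair}
\EndFor
\State \Return the largest of $N(Z),Z^+,Z^-,N(Y),Y^+,Y^-$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Given $n$ points, no two on a common horizontal or vertical line, a largest subset in rectilinear convex position can be found deterministically in $O(n\log^2 n)$ time.
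\end{theorem}
\begin{proof}
By Proposition~\ref{prop:frames}, it is enough to show that Algorithm~\ref{alg:main} returns a largest proper frame. This is clear if it returns $Z$.

The frame $Y$ is $\inc$-disjoint by Lemma~\ref{lem:order}(1), and $\abs{Y}\geq\abs{Y_0}$ by~\eqref{eq:modular} and the maximality of $Z$. So $Y$ is a largest $\inc$-disjoint frame, and it is a correct answer if it is proper. Otherwise $E_Y$ and $F_Y$ intersect. They are largest decreasing chains in their rectangles, because replacing them does not affect $\inc$-disjointness. Hence $Y$ can be given a $\dec$-neck, and this changes neither its size, nor its parameters, nor $U_Y$ and $V_Y$. The inequalities~\eqref{eq:params} hold by the definition of the join.

In $\cP_Z^\sigma$ the first two sets are disjoint and the last two are equal to $P$. So Corollary~\ref{cor:onepair} applies and $Z^\sigma$ is proper. Symmetrically, $Y^\sigma$ is proper. Thus all six candidates are proper.

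Let $Q$ be a largest proper frame. By Lemma~\ref{lem:order}(2) and its mirrored version, we may assume that $Q$ is $\inc$-ordered and $\dec$-ordered. Then every join with $Q$ is $\inc$-disjoint, and every meet with $Q$ is $\dec$-disjoint. Let $J=Q\vee Z$ and $M=Q\wedge Y$. We have $\abs{Q\wedge Z}\leq\abs{Z}$ because $Z$ is a largest frame, and $\abs{Q\vee Y}\leq\abs{Y}$ because $Y$ is a largest $\inc$-disjoint frame. By~\eqref{eq:modular}, both $J$ and $M$ have size at least $\abs{Q}$. By Lemma~\ref{lem:either}, one of them is proper.

Suppose that $J$ is proper. It $\inc$-surrounds $Z$, so by Proposition~\ref{prop:neck} either $\abs{J}\leq\abs{N(Z)}$, or $J$ is a $\dec$-disjoint frame of some $\cP_Z^\sigma$ and $\abs{J}\leq\abs{Z^\sigma}$. Suppose instead that $M$ is proper. It $\dec$-surrounds $Y$, so the mirrored argument gives $\abs{M}\leq\max\{\abs{N(Y)},\abs{Y^+},\abs{Y^-}\}$. In both cases some candidate has size at least $\abs{Q}$.

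The algorithm performs a constant number of steps, each taking $O(n\log^2 n)$ time.
\end{proof}

\section{Constructing the Frames}
\label{sec:recover}
It remains to explain how the frames used above are obtained explicitly. Each of the following tasks takes $O(n\log n)$ additional time.

\subparagraph{For products of matrices.}
We keep all partial products. Given an entry of $A\otimes B$, we find an index attaining it by trying all $O(n)$ possibilities. This recovers the parameters in Lemmas~\ref{lem:free} and~\ref{lem:two}. The frame then consists of a constant number of largest monotone chains in known sets of points, and we find these with the standard LIS algorithm~\cite{Fredman}.

\subparagraph{For plans.}
In Lemma~\ref{lem:dp} we store the choice attaining each $g[j]$ and $h[i]$, and trace back a best plan. We recover $a,b,c,d$ and the chains $E,F$ from $A^\alpha[s,s]$ and $B^\beta[e,e]$ as above. We do not execute Lemma~\ref{lem:patch}, since a plan may have many intervals. Instead, let $C^+$ and $C^-$ be the sets of contacts labelled $+$ and $-$ in the proof of Lemma~\ref{lem:three}. We take as $U$ a largest increasing chain of $S^+\cup C^-$ in the north-west rectangle, and as $V$ a largest increasing chain of $S^-\cup C^+$ in the south-east rectangle. This frame is proper, and it is at least as large as the frame constructed in that proof.

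\subparagraph{For the other operations.}
Computing a join, ordering a frame and finding $S^\pm$ all amount to deciding, for each point, whether a given set has a point in a given quadrant of it. Prefix and suffix minima and maxima of the heights answer all these questions in $O(n)$ time.

\section{Lower Bound}
\label{sec:lb}
We finally show that sorting-like cost cannot be avoided, even if only the size of the solution is required and the points are given from left to right. We rely on the following result.

\begin{lemma}[Fredman~\cite{Fredman}]
\label{lem:fredman}
Computing the length of LIS in a sequence of $m$ distinct numbers requires $\Omega(m\log m)$ comparisons in the worst case.
\end{lemma}

\begin{theorem}
Any comparison-based algorithm that computes the size of a largest square subset of $n$ points performs $\Omega(n\log n)$ comparisons in the worst case, even if the points are sorted by their $x$-coordinates.
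\end{theorem}
\begin{proof}
Let $T$ be a sequence of $m=\lfloor n/4\rfloor$ distinct numbers, viewed as a set of points, and let $\lambda$ be the length of its LIS. Place an increasing chain $I$ south-east of all points of $T$. Then place a decreasing chain $D_1$ south-west of all points of $T\cup I$, and a decreasing chain $D_2$ north-east of them. Each new chain has at least $m$ points, and together they have $n-m$ points.

We claim that a largest square subset has size $n-m+\lambda$. The three chains together with an increasing chain in $T$ form a square set: the points of $D_1$, $D_2$, $I$ and $T$ have empty south-west, north-east, south-east and north-west quadrants, respectively. Conversely, a subset that misses one of the three chains has at most $n-m$ points. If a square subset meets all three, then each of its points in $T$ must have an empty north-west quadrant. These points form an increasing chain, so there are at most $\lambda$ of them.

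The outcome of every comparison involving a new point is known in advance. So the algorithm determines $\lambda$ using only comparisons between elements of $T$, and Lemma~\ref{lem:fredman} applies.
\end{proof}

\end{document}
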